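\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\ve}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ib}{\int_{\partial\Omega}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\El}{E_{\rm loc}}

\title{Global Classical Solutions of Large Energy to the Compressible Navier--Stokes Equations with Slip Boundary Conditions in 2D Bounded Domains}
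\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the isentropic compressible Navier--Stokes equations with constant viscosities in a smooth bounded planar domain under slip boundary conditions. For every adiabatic exponent larger than one, we show that the smallness of the total energy, which is required in the theory of global solutions with large oscillations and vacuum, can be replaced by a local condition. The energy may be arbitrarily large, provided that initially only a small amount of it lies in any disc whose radius is the Mach number. The threshold does not depend on the Mach number or on any derivative of the density. As a consequence, slightly compressible flows with large ill-prepared data, which need not be bounded in any norm stronger than the energy, are regular for all time and converge to the Leray solution. We also treat discontinuous densities and the Cauchy problem in the plane.
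\end{abstract}

\section{Introduction}

In dimensionless variables, the isentropic motion of a viscous gas in a domain $\Omega\subset\R^2$ obeys
\begin{equation}\label{ns}
\begin{cases}
\rho_t+\div(\rho u)=0,\\
(\rho u)_t+\div(\rho u\otimes u)-\mu\Delta u-(\mu+\lambda)\na\div u+\ve^{-2}\na P(\rho)=0.
\end{cases}
\end{equation}
Here $\rho\ge0$ is the density, $u=(u^1,u^2)$ is the velocity, and $\ve\in(0,1]$ is the Mach number. The constant viscosities and the pressure satisfy
\[
\mu>0,\qquad \mu+\lambda\ge0,\qquad P(\rho)=\rho^\gamma/\gamma,\qquad\gamma>1.
\]
Except in Theorem \ref{th4}, $\Omega$ is bounded with $C^\infty$ boundary. Let $n$ be the outer unit normal, $n^\perp=(-n^2,n^1)$, and $\curl u=\pa_1u^2-\pa_2u^1$. We prescribe the initial data
\begin{equation}\label{id}
\rho(\cdot,0)=\rho_0,\qquad \rho u(\cdot,0)=\rho_0u_0,
\end{equation}
and, for a given smooth function $\alpha$, the slip boundary condition
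\begin{equation}\label{bc}
u\cdot n=0,\qquad \curl u=-\alpha\,u\cdot n^\perp\qquad\text{on }\pa\Omega .
\end{equation}

Planar incompressible flows of finite energy are regular for all time, by the theory of Leray and Ladyzhenskaya \cite{La}. Much less is known for \eqref{ns}. Matsumura--Nishida \cite{MN} obtained global smooth solutions near equilibrium. Lions \cite{Li} and Feireisl--Novotn\'y--Petzeltov\'a \cite{FNP} constructed weak solutions for large data, with no control of their regularity. Between these lies the theory started by Hoff \cite{H1}, in which the energy is small and the density may be rough. Huang--Li--Xin \cite{HLX} and Li--Xin \cite{LX} developed it into a theory of classical solutions with large oscillations and vacuum in the whole space. Cai--Li \cite{CL} extended it to general 3D bounded domains with slip conditions, by means of new estimates of boundary integrals, and Cao \cite{Cao} treated 2D bounded domains. Recently Xu--Zhong \cite{XZ} obtained a different smallness condition in 3D, which again makes the total energy small.

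Global regularity for large energy is known when the bulk viscosity is strengthened. One may take $\lambda=\rho^\beta$, as proposed by Vaigant--Kazhikhov \cite{VK}; see \cite{FJLL,FHL,LLY} for recent results with $\beta>1$ and $\beta=1$. One may also take the constant $\lambda$ large in terms of the data, as in Danchin--Mucha \cite{DM} and Wang--Wu--Zhong \cite{WWZ}.

For fixed viscosities, the natural regime for large energy is that of small Mach number. Lions--Masmoudi \cite{LM1,LM2} justified the limit $\ve\to0$ for weak solutions. In domains without boundary, regular solutions near a large incompressible flow were constructed by Hagstrom--Lorenz \cite{HaL} and Hoff \cite{H2} for prepared data, and by Danchin \cite{D1,D2} and Fujii \cite{Fu} for ill-prepared data, that is, with acoustic waves of order one. In the latter works the density is continuous and uniformly close to a constant, and the admissible Mach numbers depend on the data through more than their energy. In a bounded domain with slip walls the acoustic waves do not disperse, and they create a boundary layer. There Ou--Ren \cite{OR} obtained global solutions for small well-prepared data, while Masmoudi--Rousset--Sun \cite{MRS} and Ou--Yang \cite{OY} obtained uniform local solutions for ill-prepared data; see also \cite{OW} for stratified flows.

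To our knowledge, two questions have remained open. Can the energy be large in the theory of \cite{H1,HLX,CL,Cao}, with the viscosities fixed? Does the global regularity of planar incompressible flow in a bounded domain persist under slight compressibility, for large ill-prepared data? We answer both with one theorem.

We first fix the notation. We write $\int w=\int_\Omega w\,dx$, $\|w\|_p=\|w\|_{L^p(\Omega)}$, $\na^\perp=(-\pa_2,\pa_1)$, and
\[
\dot w\triangleq w_t+u\cdot\na w,\qquad \nu\triangleq2\mu+\lambda,\qquad\sigma(t)\triangleq\min\{1,t\}.
\]
Let $H^1_n$ be the space of $H^1$ vector fields with $w\cdot n=0$ on $\pa\Omega$. Let $\QQ$ be the orthogonal projection of $L^2$ onto gradients, and $\PP=I-\QQ$. The viscous terms and \eqref{bc} correspond to the bilinear form
\[
\cA(v,w)\triangleq\nu\int\div v\div w+\mu\int\curl v\curl w+\mu\ib\alpha\,(v\cdot n^\perp)(w\cdot n^\perp).
\]
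We assume throughout that, for some $c>0$,
\begin{equation}\label{coer}
\cA(w,w)\ge c\|w\|_{H^1}^2\qquad\text{for all }w\in H^1_n;
\end{equation}
see Remark \ref{r1}. The effective viscous flux is $F\triangleq\nu\div u-\ve^{-2}(P(\rho)-P(1))$. The energy density is
\[
e\triangleq\frac12\rho|u|^2+\ve^{-2}G(\rho),\qquad G(\rho)\triangleq\frac{\rho^\gamma-1-\gamma(\rho-1)}{\gamma(\gamma-1)},
\]
and the total and the local energy are
\[
E(t)\triangleq\int e(x,t)\,dx,\qquad \El(t)\triangleq\sup_{x_0\in\R^2}\int_{\Omega\cap B(x_0,\ve)}e(x,t)\,dx .
\]

\begin{definition}
A solution is \emph{classical} if the derivatives in \eqref{ns} are continuous for $t>0$. A pair with $\rho\in L^\infty(\Omega\times(0,\infty))\cap C([0,\infty);L^2)$ and $u\in L^\infty(0,\infty;H^1_n)$ is a \emph{weak solution} if it satisfies the integral form of \eqref{ns}--\eqref{id} for test functions smooth up to the boundary. In the momentum equation the test fields $w$ are tangent to $\pa\Omega$, and the viscous term is $\cA(u,w)$.
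\end{definition}

Our main result is the following.

\begin{theorem}\label{th1}
Assume \eqref{coer}. For any $M>0$ and $\hat\rho\ge1$ there are positive constants $\delta$, $c_0$ and $C$, depending only on $\mu,\lambda,\gamma,\alpha,\Omega,\hat\rho$ and $M$, with the following property. Let $\ve\in(0,1]$. Suppose that $u_0$ satisfies \eqref{bc} and that, for some $r\in(2,\infty)$ and $g\in L^2$,
\begin{equation}\label{reg0}
\rho_0,P(\rho_0)\in W^{2,r},\quad u_0\in H^2,\quad -\mu\Delta u_0-(\mu+\lambda)\na\div u_0+\ve^{-2}\na P(\rho_0)=\sqrt{\rho_0}\,g .
\end{equation}
Suppose also that
\begin{equation}\label{size}
0\le\rho_0\le\hat\rho,\qquad\int(\rho_0-1)=0,\qquad E(0)+\ve^2\|u_0\|_{H^1}^2\le M,
\end{equation}
and
\begin{equation}\label{loc}
\El(0)\le\delta .
\end{equation}
Then \eqref{ns}--\eqref{bc} has a unique global classical solution such that, for $0<\tau<T<\infty$,
\begin{equation}\label{reg}
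\begin{cases}
\rho,P\in C([0,T];W^{2,r}),\qquad u\in C([0,T];H^2)\cap L^\infty(\tau,T;W^{3,r}),\\
u_t\in L^\infty(\tau,T;H^2)\cap H^1(\tau,T;H^1),\qquad\sqrt\rho\,u_t\in L^\infty(0,T;L^2).
\end{cases}
\end{equation}
For all $t>0$ it satisfies
\begin{equation}\label{dens}
\tfrac14\inf\rho_0\le\rho\le2\hat\rho,
\end{equation}
\begin{equation}\label{unif}
\sigma(t)\big(\|u\|_{H^1}^2+\ve^2\|F\|_{H^1}^2+\ve^2\|\curl u\|_{H^1}^2\big)\le C,\qquad E(t)\le Ce^{-c_0t}.
\end{equation}
\end{theorem}

The constants do not involve the norms in \eqref{reg0}, so the density may also be discontinuous.

\begin{theorem}\label{th2}
Assume \eqref{coer}, and let $\rho_0\in L^\infty$ and $u_0\in H^1_n$ satisfy \eqref{size} and \eqref{loc}, with $\delta$ small depending only on the quantities listed in Theorem \ref{th1}. Then \eqref{ns}--\eqref{bc} has a global weak solution satisfying \eqref{dens} and \eqref{unif} almost everywhere.
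\end{theorem}

The third result concerns the incompressible limit for data in the energy space. The \emph{Leray solution} with initial value $v_0=\PP v_0\in L^2$ is the unique $v\in C([0,\infty);L^2)\cap L^2(0,\infty;H^1_n)$ with $v(0)=v_0$ and $\div v=0$ such that
\begin{equation}\label{ins}
\frac{d}{dt}\int v\cdot w+\cA(v,w)=\int v\otimes v:\na w\qquad\text{for all }w\in H^1_n\text{ with }\div w=0;
\end{equation}
see \cite{La,CMR}.

\begin{theorem}\label{th3}
Assume \eqref{coer}. Let $(\rho_0^\ve,u_0^\ve)$, $0<\ve\le1$, satisfy \eqref{bc}, \eqref{reg0} and \eqref{size} with fixed $M$ and $\hat\rho$. Suppose that the initial energy densities are uniformly integrable on $\Omega$, and that $u_0^\ve\rightharpoonup u_0$ in $L^2$ as $\ve\to0$. Then for all small $\ve$ the classical solution $(\rho^\ve,u^\ve)$ is global, and it satisfies \eqref{dens}, \eqref{unif} and $\|\rho^\ve-1\|_2\le C\ve e^{-c_0t/2}$. If $v$ is the Leray solution with initial value $\PP u_0$, then $u^\ve\rightharpoonup v$ in $L^2(0,\infty;H^1)$ and
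\[
\lim_{\ve\to0}\ \sup_{t\ge\tau}\|\PP u^\ve(t)-v(t)\|_p=0\qquad\text{for all }\tau>0,\ p\in[1,\infty).
\]
\end{theorem}

We add some remarks.

\begin{remark}\label{r1}
Condition \eqref{coer} holds if $\Omega$ is simply connected and $\alpha\ge0$, which is the setting of \cite{Cao}. Navier's condition $(2D(u)n+\vartheta u)\cdot n^\perp=0$, with $D(u)$ the symmetric gradient, is the case $\alpha=\vartheta-2\kappa$, where $\kappa$ is the curvature of $\pa\Omega$. In that case
\[
\cA(w,w)=\int\big(2\mu|D(w)|^2+\lambda(\div w)^2\big)+\mu\ib\vartheta|w|^2 .
\]
By Korn's inequality, \eqref{coer} then holds in any domain if $\mu+\lambda>0$, $\vartheta\ge0$ and $\vartheta\not\equiv0$.
\end{remark}

\begin{remark}
For $\ve=1$, Theorem \ref{th1} is the small energy theorem of \cite{Cao} for velocities bounded in $H^1$. For small $\ve$ the energy can be as large as $M$, which is arbitrary. By H\"older's inequality, \eqref{loc} holds as soon as
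\[
\|\ve^{-1}(\rho_0-1)\|_p+\|u_0\|_p\le c\,\ve^{2/p-1}
\]
for some $p\in(2,\infty]$ and a small $c$ independent of $\ve$. Vacuum and oscillations of the density of order one are allowed on sets that occupy a small fraction of each disc of radius $\ve$.
\end{remark}

\begin{remark}
In Theorem \ref{th3} the data need not be well prepared, and no higher norm needs to be bounded. The velocity gradient may be of order $1/\ve$ in $L^2$, and the density gradient is unrestricted. In contrast, the uniform local theory of \cite{MRS}, which is set in three dimensions, requires bounds on six conormal derivatives.
\end{remark}

The last result removes the boundary. No small parameter appears in the equations.

\begin{theorem}\label{th4}
Let $\Omega=\R^2$ and $\ve=1$. For any $M>0$ and $\hat\rho\ge1$ there are positive constants $\delta$ and $C$, depending only on $\mu,\lambda,\gamma,\hat\rho$ and $M$, with the following property. If $(\rho_0-1,u_0)\in H^3(\R^2)$ and
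\[
0<\rho_0\le\hat\rho,\qquad E(0)+\|\na u_0\|_2^2\le M,\qquad\El(0)\le\delta,
\]
then the Cauchy problem has a unique global solution with $(\rho-1,u)\in C([0,\infty);H^3)$. It satisfies \eqref{dens} and $t\|\na u(t)\|_2^2\le C$.
\end{theorem}

\begin{remark}
In particular, data of arbitrary energy and sufficiently small amplitude generate global solutions. The energy and $\El$ are invariant under the scaling \eqref{scal}, which changes the Mach number. Removing \eqref{loc} altogether is thus the general large data problem for \eqref{ns}, which we do not solve here.
\end{remark}

Let us describe the proof. Desjardins \cite{De} observed that in two dimensions an upper bound for the density controls the velocity in $H^1$. Our main step, Lemma \ref{l-smooth}, is a version of this fact that is uniform in $\ve$ and has the smoothing rate of the incompressible equations:
\begin{equation}\label{goal}
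\|u\|_{H^1}^2+\|\sqrt\rho\,\ve\dot u\|_2^2\le C/\sigma(t).
\end{equation}
It rests on three points.

The first is to use Hoff's second energy functional \cite{H1} as an $H^1$ energy for the acoustic waves. When the equation for $z=\ve\dot u$ is tested with $z$, the singular pressure term becomes the time derivative of $\frac12\int\rho^\gamma(\div u)^2$, and no derivative of the density appears. The price is a set of boundary integrals that contain derivatives of $F$ and $u$. We handle them by the key idea of Cai--Li \cite{CL}: $\dot u\cdot n$ is quadratic in $u$, and a boundary integral containing $u\cdot\na$ equals an interior Jacobian integral with no additional derivative.

The second point is the control of $\|\na u\|_3^3$, which is the resulting error term. The usual bound of $\div u$ by the flux and the pressure loses a power of $\ve$. We split $\div u$ at the frequency $1/\ve$, the threshold familiar from \cite{D1}. A cross term in the spirit of \cite{MN} then shows that the low frequency part is dissipated in $H^1$ and that the high frequency part is $O(\ve)$ in $L^2$. The latter gain cancels the loss exactly. For the vorticity, which has a boundary layer, we use the heat equation with inhomogeneous boundary values, as in \cite{MRS}.

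The third point is that the energy can never concentrate at the scale $\ve$. For $t\gg\ve^2$ this follows from the smoothing estimate, and for $t\lesssim\ve^2$ it follows from \eqref{loc} and a weighted energy estimate. Consequently $\ve^2F$ is small on average, and the argument of Zlotnik \cite{Z}, as used in \cite{HLX,CL}, recovers the bound on the density.

Section \ref{s2} collects known facts and elementary identities. Section \ref{s3} proves the estimates that are uniform in $\ve$, and Section \ref{s4} bounds the local energy and the density. Theorems \ref{th1}--\ref{th3} are proved in Section \ref{s5}, and Theorem \ref{th4} in Section \ref{s6}.

\section{Preliminaries}\label{s2}

We begin with the local theory, in which $\ve$ is fixed.

\begin{lemma}[\cite{Cao,CL}]\label{l-local}
Let $(\rho_0,u_0)$ satisfy \eqref{bc} and \eqref{reg0}. Then \eqref{ns}--\eqref{bc} has a unique classical solution on a maximal interval $[0,T^*)$, and \eqref{reg} holds for $0<\tau<T<T^*$. If $T^*<\infty$, then for every $\tau\in(0,T^*)$,
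\begin{equation}\label{cont}
\sup_{\tau\le t<T^*}\big(\|\rho\|_\infty+\|u\|_{H^1}+\|\sqrt\rho\,\dot u\|_2\big)+\int_\tau^{T^*}\|\dot u\|_{H^1}^2\,dt=\infty .
\end{equation}
\end{lemma}

The first assertion is \cite[Lemma 2.1]{Cao}. The second is the content of the higher order estimates in \cite[Section 4]{Cao} and \cite[Section 4]{CL}, which use the smallness of the energy only through the finiteness of \eqref{cont}. Indeed, that finiteness gives $\div u,\curl u\in L^2(\tau,T^*;L^\infty)$. A logarithmic inequality of Beale--Kato--Majda type then bounds $\na\rho$ in $L^\infty(\tau,T^*;L^6)$ and $\na u$ in $L^1(\tau,T^*;L^\infty)$, and the higher norms follow by Gronwall's inequality. The assumptions of \cite{Cao} on $\Omega$ and $\alpha$ serve in this part only to ensure \eqref{coer} and \eqref{dc} below.

We shall use the embedding $H^1\subset L^p(\pa\Omega)$, $p<\infty$, and the standard inequalities
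\begin{align}
\|w\|_p&\le C\|w\|_2^{2/p}\|w\|_{H^1}^{1-2/p}, &&2\le p<\infty,\label{gn}\\
\|w\|_{L^p(\pa\Omega)}^p&\le C\|w\|_p^{p-1}\|w\|_{W^{1,p}}, &&1\le p<\infty,\label{tr}\\
\|w\|_{W^{1,p}}&\le C(\|\div w\|_p+\|\curl w\|_p+\|w\|_2), &&2\le p<\infty,\quad w\cdot n|_{\pa\Omega}=0,\label{dc}
\end{align}
together with Green's formula
\begin{equation}\label{green}
\int\na^\perp\psi\cdot w=-\int\psi\curl w+\ib\psi\,w\cdot n^\perp .
\end{equation}
We extend $n$, $\alpha$ and $\kappa$ smoothly to $\bar\Omega$. The next lemma is the planar form of the boundary identities of \cite{CL}.

\begin{lemma}\label{l-bd}
Let $u\cdot n=0$ on $\pa\Omega$. Then $\dot u\cdot n=-\kappa|u|^2$ on $\pa\Omega$. Moreover, for each fixed $b\in C^1(\bar\Omega)$ and all $\psi\in H^2$,
\begin{equation}\label{key}
\Big|\ib b\,u\cdot\na\psi\Big|\le C\int(|u|+|\na u|)|\na\psi| .
\end{equation}
\end{lemma}

\begin{proof}
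The derivative $\pa_t+u\cdot\na$ is tangent to the boundary. Applying it to $u\cdot n=0$ gives $\dot u\cdot n=-u\cdot\na n\cdot u=-\kappa|u|^2$. Since $u=(u\cdot n^\perp)n^\perp$ on $\pa\Omega$, \eqref{green} shows that the boundary integral in \eqref{key} equals $\int\na^\perp(b\,u\cdot n^\perp)\cdot\na\psi$.
\end{proof}

The boundary layer of the vorticity will be estimated as follows.

\begin{lemma}\label{l-heat}
Let $\psi_t=\mu\Delta\psi$ in $\Omega$, $\psi=b$ on $\pa\Omega$, and $\psi(t_0)=0$. For $1<p<\infty$ and $t_0<t\le t_0+1$,
\[
\|\psi(t)\|_p\le C\int_{t_0}^t(t-s)^{-1+\frac1{2p}}\|b(s)\|_{L^p(\pa\Omega)}\,ds .
\]
\end{lemma}

\begin{proof}
Let $\varphi\in C_c^\infty(\Omega)$, and let $\varphi^s$ be its evolution for time $s$ under the Dirichlet heat equation with diffusivity $\mu$. Then
\[
\int\psi(t)\varphi=-\mu\int_{t_0}^t\ib b(s)\,\pa_n\varphi^{t-s}\,ds .
\]
By analyticity of the semigroup, $\|\varphi^s\|_{W^{k,p'}}\le Cs^{-k/2}\|\varphi\|_{p'}$ for $k=1,2$ and $s\le1$. Hence \eqref{tr} gives $\|\na\varphi^s\|_{L^{p'}(\pa\Omega)}\le Cs^{-1+1/(2p)}\|\varphi\|_{p'}$, and the lemma follows by duality.
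\end{proof}

Finally, for a solution of \eqref{ns}--\eqref{bc} we set
\[
\theta\triangleq\div u,\qquad\omega\triangleq\curl u,\qquad J\triangleq\pa_iu^j\pa_ju^i,\qquad a\triangleq\frac{\rho-1}\ve,\qquad q\triangleq\frac{P(\rho)-P(1)}\ve,
\]
\[
z\triangleq\ve\dot u,\qquad f\triangleq\ve F=\ve\nu\theta-q,\qquad\xi\triangleq\ve\mu\omega .
\]
Then $\rho^\gamma=1+\ve\gamma q$, and \eqref{ns} gives
\begin{equation}\label{mom}
\rho z=\na f+\na^\perp\xi,\qquad\ve\dot q=-\rho^\gamma\theta .
\end{equation}
Differentiating $\dot u$, we also have
\begin{equation}\label{kin}
\div z=\ve(\dot\theta+J),\qquad\curl z=\ve(\dot\omega+\omega\theta),\qquad\dot f=\ve^{-1}\rho^\gamma\theta+\nu(\div z-\ve J).
\end{equation}

\begin{lemma}\label{l-ell}
For $2\le p<\infty$,
\begin{align}
\|\na f\|_p+\|\na\xi\|_p&\le C(\|\rho z\|_p+\ve\|u\|_{W^{1,p}}),\label{ell1}\\
\ve\|u\|_{W^{1,p}}&\le C(\|f\|_p+\|\xi\|_p+\|q\|_p+\ve\|u\|_2).\label{ell2}
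\end{align}
\end{lemma}

\begin{proof}
The function $\xi+\ve\mu\alpha\,u\cdot n^\perp$ vanishes on $\pa\Omega$. By \eqref{mom}, its Laplacian is $\curl(\rho z)+\ve\mu\Delta(\alpha u\cdot n^\perp)$. The $W^{1,p}$ estimate for the Dirichlet problem therefore bounds $\na\xi$, and then \eqref{mom} bounds $\na f$. Inequality \eqref{ell2} follows from \eqref{dc}.
\end{proof}

\section{A priori estimates (I): uniformity in the Mach number}\label{s3}

In this section and the next, $(\rho,u)$ is a classical solution on $[0,T]$ in the class \eqref{reg}, its data satisfy \eqref{size}, and
\begin{equation}\label{boot}
\rho\le2\hat\rho\qquad\text{in }\Omega\times[0,T].
\end{equation}
All time intervals are understood to lie in $[0,T]$. The letters $c$ and $C$ denote positive constants that depend only on $\mu,\lambda,\gamma,\alpha,\Omega,\hat\rho$ and $M$. They are independent of $\ve$, $T$ and $\delta$. We write $C_\beta$ for a constant that also depends on $\beta$.

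Global existence will follow from this statement.

\begin{proposition}\label{pr}
There is $\delta>0$, depending only on the above quantities, such that \eqref{loc} and \eqref{boot} imply \eqref{unif} and
\[
\tfrac14\inf\rho_0\le\rho\le\tfrac74\hat\rho\qquad\text{in }\Omega\times[0,T].
\]
\end{proposition}

\begin{proof}
Combine Lemmas \ref{l-smooth}, \ref{l-decay} and \ref{l-dens} below.
\end{proof}

Condition \eqref{loc} is not used until Section \ref{s4}. By \eqref{boot},
\begin{equation}\label{pt}
\ve|a|\le C,\qquad|q|\le C|a|,\qquad aq\ge ca^2,\qquad ca^2\le\ve^{-2}G(\rho)\le Ca^2 .
\end{equation}
Let $V=V(t)\triangleq\{x:\rho(x,t)<1/2\}$, and note that $|a|>1/(2\ve)$ on $V$.

\begin{lemma}\label{l-en}
We have
\begin{equation}\label{en}
\sup_{0\le t\le T}\big(\|\sqrt\rho\,u\|_2+\|a\|_2\big)+\int_0^T\|u\|_{H^1}^2\,dt\le C,
\end{equation}
\begin{equation}\label{poin}
\|w\|_2\le C\big(\|\sqrt\rho\,w\|_2+\ve\|w\|_{H^1}\big)\qquad\text{for all }w\in H^1,
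\end{equation}
\begin{equation}\label{relax}
\nu\ve^2\frac{d}{dt}\|a\|_p^p+c\|a\|_p^p\le C\|f\|_p^p\qquad\text{for }p=4,6.
\end{equation}
\end{lemma}

\begin{proof}
The energy identity $E'+\cA(u,u)=0$ and \eqref{coer} give \eqref{en}. In particular $|V|\le C\ve^2$. Hence, by \eqref{gn},
\[
\|w\|_2^2\le2\|\sqrt\rho\,w\|_2^2+|V|^{1/2}\|w\|_4^2\le2\|\sqrt\rho\,w\|_2^2+C\ve\|w\|_2\|w\|_{H^1},
\]
which proves \eqref{poin}. Finally, $a_t+\div(au)+\ve^{-1}\theta=0$ and $\ve\nu\theta=f+q$ yield
\[
\nu\ve^2\frac{d}{dt}\int a^p=-\int\big(1+(p-1)\rho\big)a^{p-1}(f+q).
\]
Now \eqref{relax} follows from \eqref{pt} and Young's inequality.
\end{proof}

The quantity that we shall propagate is
\[
Y\triangleq N+\ve^2\|a\|_6^6,\qquad N\triangleq1+\|u\|_{H^1}^2+\|\sqrt\rho\,z\|_2^2 .
\]
We first show that it is integrable in time.

\begin{lemma}\label{l-first}
For every interval $I$ of length at most $1$,
\begin{equation}\label{first}
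\sup_{0\le t\le T}\big(\ve\|u\|_{H^1}+\|u\|_2+\|f\|_2+\|\xi\|_2\big)+\int_IY\,dt\le C .
\end{equation}
\end{lemma}

\begin{proof}
Put $K\triangleq1+\ve^2\|u\|_{H^1}^2\le N$. By \eqref{en}, \eqref{ell1} and \eqref{gn},
\begin{equation}\label{KN}
\|f\|_2^2+\|\xi\|_2^2\le CK,\qquad\|f\|_{H^1}^2+\|\xi\|_{H^1}^2\le CN,\qquad\|f\|_4^4+\|\xi\|_4^4\le CKN .
\end{equation}
Multiply the first equation in \eqref{mom} by $z$. Using \eqref{green}, \eqref{kin}, \eqref{bc} and Lemma \ref{l-bd}, we get
\[
\int\rho|z|^2=-\ve\int f(\dot\theta+J)-\ve\ib\kappa f|u|^2-\ve^2\mu\int\omega(\dot\omega+\omega\theta)-\ve^2\mu\ib\alpha\,u\cdot\dot u .
\]
The function $\psi=\frac12\ve^2\nu\theta^2-\ve q\theta$ satisfies $\dot\psi=\ve f\dot\theta+\rho^\gamma\theta^2$. Since $\frac d{dt}\int\psi=\int(\dot\psi+\psi\theta)$, it follows that
\begin{align*}
\frac{d}{dt}\Big(\frac{\ve^2}2\cA(u,u)-\ve\int q\theta\Big)+\int\rho|z|^2
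&=\int\Big(\rho^\gamma\theta^2+\psi\theta-\ve fJ-\frac{\ve^2\mu}2\omega^2\theta\Big)\\
&\quad-\ve\ib\kappa f|u|^2-\frac{\ve^2\mu}2\ib\alpha\,u\cdot\na|u|^2 .
\end{align*}
Recall that $\ve|q|\le C$, and apply \eqref{key} to the last term. The right side is then at most
\[
C\|u\|_{H^1}^2+C\ve N^{1/2}\|u\|_{H^1}^2+C\ve^2\|u\|_{W^{1,3}}^3 .
\]
By H\"older's inequality, \eqref{ell2} and \eqref{KN},
\[
\ve^2\|u\|_{W^{1,3}}^3\le C\|u\|_{H^1}\,\ve^2\|u\|_{W^{1,4}}^2\le C\|u\|_{H^1}\big((KN)^{1/2}+\|a\|_4^2\big).
\]
Also $\ve\|u\|_{H^1}\le K^{1/2}$ and $|\ve\int q\theta|\le CK^{1/2}$.

Let $I'=[t_0,t_1]$ have length at most $2$, and set $X\triangleq\sup_{I'}K+\int_{I'}N\ge1$. Since $\ve^2\|a\|_4^4\le C\|a\|_2^2\le C$, \eqref{relax} and \eqref{KN} give
\begin{equation}\label{a4}
\int_{I'}\|a\|_4^4\,dt\le C+C\int_{I'}KN\,dt\le CX^2 .
\end{equation}
Integrating the differential inequality above, we obtain from \eqref{coer} and \eqref{en}
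\[
X\le CK(t_0)+C\Big(\int_{I'}\|u\|_{H^1}^2\,dt\Big)^{1/2}X .
\]
Thus $X\le CK(t_0)$ if $\int_{I'}\|u\|_{H^1}^2\le c$. By \eqref{en}, any $I'$ is the union of at most $C$ intervals with this property. So $X\le CK(t_0)$ holds for every $I'$ of length at most $2$.

Now $K(0)\le C$ by \eqref{size}, and by \eqref{en} every interval of length one contains a time $t_0$ with $K(t_0)\le C$. Hence $\sup K+\int_IN\le C$. The remaining bounds follow from \eqref{poin}, \eqref{KN}, \eqref{a4} and $\ve^2\|a\|_6^6\le C\|a\|_4^4$.
\end{proof}

For the next five lemmas we fix $I=[t_0,t_1]$ with $t_0>0$ and $t_1-t_0\le1$. We define
\[
\cM\triangleq Y^2+\|a\|_6^6,\qquad\cC\triangleq\|u\|_{W^{1,3}}^3,\qquad\cD\triangleq\|z\|_{H^1}^2+\cM+\cC,
\]
\[
Y_*\triangleq\sup_IY,\qquad\cR\triangleq Y(t_0)+\int_IY^2\,dt\ge1 .
\]
All these quantities are finite by \eqref{reg}. Our aim is the inequality $Y_*+\int_I\cD\le C\cR$. We start by listing the bounds for the nonlinear terms.

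\begin{lemma}\label{l-nl}
We have
\begin{gather}
\|f\|_{H^1}^2+\|\xi\|_{H^1}^2\le C(1+\|\sqrt\rho\,z\|_2^2)\le CY,\label{n0}\\
\|f\|_6^6+\|u\|_6^6+\ve^6\|u\|_{W^{1,6}}^6\le C\cM,\label{n1}\\
\ve^2\|u\|_{W^{1,4}}^4+\|u\cdot\na u\|_2^2+\|q\theta\|_2^2\le C(\cM+\cC),\label{n2}\\
\|az\|_2^2+\|u\cdot\na f\|_2^2\le C\cD,\label{n3}\\
\sup_I\ve^2\|a\|_6^6+\int_I\cM\,dt\le C\cR .\label{n4}
\end{gather}
\end{lemma}

\begin{proof}
Inequality \eqref{n0} follows from \eqref{ell1} and \eqref{first}. By \eqref{gn} and \eqref{first},
\[
\|f\|_6^6+\|\xi\|_6^6+\|u\|_6^6\le CY^2 .
\]
This gives \eqref{n1} by \eqref{ell2}, and \eqref{n4} by \eqref{relax}. By H\"older's inequality and \eqref{n1}, each term on the left of \eqref{n2} is at most $C\cM^{1/3}\cC^{2/3}$.

For $b=a$ or $b=u$, we have $\ve\|b\|_4^2\le C$ and $\|b\|_4^4\le\|b\|_2\|b\|_6^3\le C\cM^{1/2}$. Hence \eqref{gn} and \eqref{poin} yield
\[
\|b\|_4^2\|z\|_4^2\le C\|b\|_4^2\big(Y^{1/2}+\ve\|z\|_{H^1}\big)\|z\|_{H^1}\le C\big(\cM+\|z\|_{H^1}^2\big).
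\]
Together with \eqref{ell1} for $p=4$ and \eqref{n2}, this proves \eqref{n3}.
\end{proof}

By Lemma \ref{l-bd} and \eqref{n2}, the corrected field
\begin{equation}\label{zt}
\tilde z\triangleq z+\ve\kappa|u|^2n\in H^1_n\qquad\text{satisfies}\qquad\|\tilde z-z\|_{H^1}^2\le C(\cM+\cC).
\end{equation}
The next lemma is the energy estimate for the acoustic waves.

\begin{lemma}\label{l-z}
We have
\[
\sup_I\int\big(\rho|z|^2+\rho^\gamma\theta^2\big)+\int_I\|z\|_{H^1}^2\,dt\le C\Big(\cR+Y_*^{1/2}+\int_I\cC\,dt\Big).
\]
\end{lemma}

\begin{proof}
Following Hoff \cite{H1}, apply $\pa_t+\div(u\,\cdot)$ to each component of the first equation in \eqref{mom}. Since
\[
\pa_t\pa_j\psi+\div(u\,\pa_j\psi)=\pa_j\dot\psi-\pa_ju\cdot\na\psi+\theta\,\pa_j\psi,
\]
we obtain $\rho\dot z=\na\dot f+\na^\perp\dot\xi+R$, where $|R|\le C|\na u|(|\na f|+|\na\xi|)$. Therefore
\begin{equation}\label{zid}
\frac12\frac{d}{dt}\int\rho|z|^2=-\int\dot f\div z+\ib\dot f\,z\cdot n+\int z\cdot\na^\perp\dot\xi+\int z\cdot R\triangleq I_1+I_2+I_3+I_4 .
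\end{equation}

For $I_1$, we use \eqref{kin} and the identity
\[
\frac{d}{dt}\int\rho^\gamma\theta^2=2\int\rho^\gamma\theta\dot\theta+(1-\gamma)\int\rho^\gamma\theta^3
\]
to find
\begin{align*}
I_1&=-\nu\|\div z\|_2^2+\nu\ve\int J\div z-\int\rho^\gamma\theta(\dot\theta+J)\\
&\le-\nu\|\div z\|_2^2-\frac12\frac{d}{dt}\int\rho^\gamma\theta^2+C\ve\|u\|_{W^{1,4}}^2\|z\|_{H^1}+C\cC .
\end{align*}

For $I_2$, Lemma \ref{l-bd} gives $z\cdot n=-\ve\kappa|u|^2$. Since $\ve\pa_t|u|^2=2u\cdot z-\ve u\cdot\na|u|^2$,
\[
I_2=-\frac{dB}{dt}+2\ib\kappa f\,u\cdot z-\ve\ib\kappa\,u\cdot\na(f|u|^2),\qquad B\triangleq\ve\ib\kappa f|u|^2 .
\]
The second term is at most $CY\|z\|_{H^1}$. By \eqref{key} and \eqref{n1}, the third is at most
\[
C\ve\|u\|_{W^{1,6}}\big(\|\na f\|_2\|u\|_6^2+\|f\|_6\|u\|_6\|\na u\|_2\big)\le C\cM^{1/2}Y^{1/2}\le C\cM .
\]
Moreover, \eqref{tr} with $p=1$, \eqref{gn} and \eqref{first} give
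\begin{equation}\label{B}
|B|\le C\ve\big(\|f\|_{H^1}\|u\|_4^2+\|f\|_4\|u\|_4\|\na u\|_2\big)\le CY^{1/2}.
\end{equation}

For $I_3$, \eqref{kin} gives $\dot\xi=\mu(\curl z-\ve\omega\theta)$ in $\Omega$. Differentiating \eqref{bc} along the flow gives $|\dot\xi+\mu\alpha\,z\cdot n^\perp|\le C\ve|u|^2$ on $\pa\Omega$. Thus, by \eqref{green},
\[
I_3\le-\mu\|\curl z\|_2^2-\mu\ib\alpha(z\cdot n^\perp)^2+C\ve\|u\|_{W^{1,4}}^2\|z\|_{H^1}.
\]

For $I_4$, \eqref{n0} gives $|I_4|\le CY^{1/2}\big\||z||\na u|\big\|_2$, and we distinguish two cases. If $\ve\|z\|_{H^1}\le Y^{1/2}$, then $\|z\|_2\le CY^{1/2}$ by \eqref{poin}, so
\[
|I_4|\le CY^{1/2}\|z\|_6\|\na u\|_3\le CY^{2/3}\|z\|_{H^1}^{2/3}\cC^{1/3}.
\]
Otherwise $\|z\|_2\le C\ve\|z\|_{H^1}$, so
\[
|I_4|\le CY^{1/2}\|z\|_4\|\na u\|_4\le CY^{1/2}\ve^{1/2}\|\na u\|_4\|z\|_{H^1}.
\]
In both cases, Young's inequality and \eqref{n2} give $|I_4|\le\beta\|z\|_{H^1}^2+C_\beta(\cM+\cC)$ for every $\beta>0$.

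The dissipative terms in $I_1$ and $I_3$ add up to $-\cA(z,z)$. By \eqref{coer} and \eqref{zt},
\[
\cA(z,z)\ge c\|z\|_{H^1}^2-C(\cM+\cC).
\]
Inserting these bounds into \eqref{zid} and using \eqref{n2}, we arrive at
\[
\frac{d}{dt}\Big(\frac12\int\big(\rho|z|^2+\rho^\gamma\theta^2\big)+B\Big)+c\|z\|_{H^1}^2\le C(\cM+\cC).
\]
The lemma follows from \eqref{n4} and \eqref{B}.
\end{proof}

It remains to control $\cC$. We begin with the divergence.

\begin{lemma}\label{l-div}
For every $\beta\in(0,1)$,
\[
\int_I\|\theta\|_3^3\,dt\le\beta\Big(Y_*+\int_I\cD\,dt\Big)+C_\beta\cR .
\]
\end{lemma}

\begin{proof}
Let $S\triangleq(1-\ve^2\Delta_N)^{-1}$, where $\Delta_N$ is the Neumann Laplacian, and put $h\triangleq S\theta$. Multiplying $h-\ve^2\Delta h=\theta$ by $h$, by $h^5$ and by $-\Delta h$, we get
\[
\|h\|_2^2+\ve^2\|\na h\|_2^2\le\|\theta\|_2^2,\qquad\|h\|_6\le\|\theta\|_6,\qquad H\triangleq\|\na h\|_2^2+\ve^2\|\Delta h\|_2^2=-\int\theta\Delta h .
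\]
By \eqref{gn}, $\|h\|_3^3\le CY(Y^{1/2}+H^{1/2})$. For the high frequency part we have
\[
\|\theta-h\|_2\le\ve H^{1/2},\qquad\|\theta-h\|_6\le C\ve^{-1}\cM^{1/6},
\]
the second bound being a consequence of \eqref{n1}. The powers of $\ve$ cancel in the interpolation:
\[
\|\theta-h\|_3^3\le\big(\|\theta-h\|_2\|\theta-h\|_6\big)^{3/2}\le CH^{3/4}\cM^{1/4}.
\]
Hence $\|\theta\|_3^3\le\beta H+C_\beta\cM$ for every $\beta>0$. In view of \eqref{n4}, it suffices to prove
\begin{equation}\label{H}
\int_IH\,dt\le CY_*+C\int_I\cD\,dt .
\end{equation}

The last identity in \eqref{kin} can be written as
\begin{equation}\label{Theta}
\theta=\ve f_t+\ve\Theta,\qquad\Theta\triangleq u\cdot\na f-\gamma q\theta-\nu\div z+\ve\nu J,
\end{equation}
and $\|\Theta\|_2^2\le C\cD$ by Lemma \ref{l-nl}. The operator $\Delta S=\ve^{-2}(S-1)$ is self-adjoint on $L^2$. So, with $\chi\triangleq\Delta Sf\in H^1$,
\begin{equation}\label{Hid}
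H=-\ve\int f_t\Delta h-\ve\int\Theta\Delta h=\frac{d}{dt}\Big(\ve\int\na f\cdot\na h\Big)+\ve\int\chi\,\theta_t-\ve\int\Theta\Delta h .
\end{equation}

To estimate the middle term, we use \eqref{mom}, the identity $\rho z=z+\ve az$, and the fact that $\na^\perp(\xi+\ve\mu\alpha u\cdot n^\perp)$ is orthogonal to gradients. These give
\begin{equation}\label{rep}
\na f=\QQ(\tilde z+\ve B_1),\qquad\ve u_t=\tilde z+\ve B_2,
\end{equation}
where
\[
B_1\triangleq az-\kappa|u|^2n+\mu\na^\perp(\alpha u\cdot n^\perp),\qquad B_2\triangleq-u\cdot\na u-\kappa|u|^2n .
\]
By Lemma \ref{l-nl} and \eqref{zt}, $\|\tilde z\|_{H^1}^2+\|B_1\|_2^2+\|B_2\|_2^2\le C\cD$. Since $\tilde z\cdot n=0$ on $\pa\Omega$, we may integrate by parts in the terms containing $\tilde z$. Thus, for all $\psi\in H^1$,
\begin{equation}\label{dual}
\Big|\int\na f\cdot\na\psi\Big|+\Big|\int\ve u_t\cdot\na\psi\Big|\le C\cD^{1/2}\big(\|\psi\|_2+\ve\|\na\psi\|_2\big).
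\end{equation}
Now $\int\chi\psi=-\int\na Sf\cdot\na\psi$ and $\ve^2\na\chi=\na Sf-\na f$. Taking $\psi=\chi$, we find
\[
\|\chi\|_2^2+\ve^2\|\na\chi\|_2^2=-\int\na f\cdot\na\chi ,
\]
so \eqref{dual} gives $\|\chi\|_2+\ve\|\na\chi\|_2\le C\cD^{1/2}$. As $u_t\cdot n=0$ on $\pa\Omega$, a second use of \eqref{dual} yields
\[
\Big|\ve\int\chi\,\theta_t\Big|=\Big|\int\ve u_t\cdot\na\chi\Big|\le C\cD .
\]
Finally, $|\ve\int\Theta\Delta h|\le\frac12H+C\cD$ and $|\ve\int\na f\cdot\na h|\le CY$. Integrating \eqref{Hid} over $I$ proves \eqref{H}.
\end{proof}

\begin{lemma}\label{l-vort}
For every $\beta\in(0,1)$,
\[
\int_I\|\omega\|_3^3\,dt\le\beta\int_I\cD\,dt+C_\beta\cR,\qquad\sup_I\|\omega\|_2^2\le C\Big(\cR+Y_*^{1/2}+\int_I\cD\,dt\Big).
\]
\end{lemma}

\begin{proof}
Since $\rho\dot u=u_t+u\cdot\na u+az$, the curl of the momentum equation is
\[
\omega_t-\mu\Delta\omega=-\curl(u\cdot\na u+az).
\]
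Write $\omega=\omega_1+\omega_2$, where $\omega_1$ solves this equation with zero boundary values and $\omega_1(t_0)=\omega(t_0)$. The energy estimate and Lemma \ref{l-nl} give
\begin{equation}\label{w1}
\sup_I\|\omega_1\|_2^2+\int_I\|\na\omega_1\|_2^2\,dt\le C\cR+C\int_I\cD\,dt .
\end{equation}

Lemma \ref{l-heat} applies to $\omega_2$ with $b=-\alpha u\cdot n^\perp$, and its kernel is integrable in time. By \eqref{tr} and \eqref{first}, $\|b\|_{L^2(\pa\Omega)}^2\le CY^{1/2}$. Also $\|b\|_{L^3(\pa\Omega)}\le CY^{1/2}$. Young's convolution inequality therefore gives
\[
\sup_I\|\omega_2\|_2^2\le CY_*^{1/2},\qquad\int_I\big(\|\omega_2\|_3^3+\|\omega_2\|_2^4\big)\,dt\le C\int_IY^2\,dt\le C\cR .
\]
Together with \eqref{w1}, this proves the second assertion. It also shows that $\int_I\|\omega_1\|_2^4\le C\cR$. The first assertion now follows from $\|\omega_1\|_3^3\le C\|\omega_1\|_2^2\|\na\omega_1\|_2$, Young's inequality and \eqref{w1}.
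\end{proof}

We can now prove the smoothing estimate \eqref{goal}.

\begin{lemma}\label{l-smooth}
For all $t\in(0,T]$,
\begin{equation}\label{smooth}
Y(t)+\int_t^{\min\{t+1,T\}}\cD\,ds\le\frac C{\sigma(t)} .
\end{equation}
In particular, the first inequality in \eqref{unif} holds.
\end{lemma}

\begin{proof}
Lemma \ref{l-z} controls $\theta$ only with the weight $\rho^\gamma$, so we first estimate $\theta$ on $V$. By $\ve\nu\theta=f+q$, \eqref{gn}, \eqref{first} and \eqref{n0},
\begin{align*}
\int_V\theta^2&\le C\ve^{-4}|V|+C\ve^{-2}|V|^{1/2}\|f\|_4^2\le C\ve^{-4}|V|+C\|f\|_{H^1}^2\\
&\le C\big(1+\ve^2\|a\|_6^6+\|\sqrt\rho\,z\|_2^2\big),
\end{align*}
where we used $|V|\le(2\ve)^6\|a\|_6^6$. Hence \eqref{dc} and \eqref{first} give
\[
Y\le C\Big(1+\int\big(\rho|z|^2+\rho^\gamma\theta^2\big)+\|\omega\|_2^2+\ve^2\|a\|_6^6\Big),\qquad\cC\le C\big(1+\|\theta\|_3^3+\|\omega\|_3^3\big).
\]
Combining these with \eqref{n4} and Lemmas \ref{l-z}--\ref{l-vort}, we obtain
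\[
Y_*+\int_I\cD\le C\Big(\cR+Y_*^{1/2}+\int_I\cC\Big)\le C_\beta\cR+CY_*^{1/2}+C\beta\Big(Y_*+\int_I\cD\Big).
\]
Choose $\beta$ small and recall that $\cR\ge1$. Then
\[
Y(t_1)+\int_{t_0}^{t_1}\cD\,dt\le CY(t_0)+C\int_{t_0}^{t_1}Y^2\,dt\qquad\text{whenever }0<t_0<t_1\le t_0+1 .
\]
Since $\int_IY\le C$ by \eqref{first}, Gronwall's inequality gives
\begin{equation}\label{gron}
Y(t_1)+\int_{t_0}^{t_1}\cD\,dt\le CY(t_0).
\end{equation}
Take $t_1=t$ and integrate over $t_0\in(t-\sigma(t),t)$. This yields $\sigma(t)Y(t)\le C$. Applying \eqref{gron} once more with $t_0=t$ proves \eqref{smooth}. The last assertion follows from \eqref{n0}.
\end{proof}

The decay of the energy is obtained as in \cite{CL}, with a functional scaled by $\ve$.

\begin{lemma}\label{l-decay}
There is $c_0>0$ such that $E(t)\le Ce^{-c_0t}$.
\end{lemma}

\begin{proof}
The function $a$ has mean zero, so we may set $w\triangleq\na\Delta_N^{-1}a\in H^1_n$. Then $\|w\|_{H^1}\le C\|a\|_2$ and $\ve w_t=-\QQ(\rho u)$. The functional $\Phi\triangleq\ve\int\rho u\cdot w$ satisfies $|\Phi|\le CE$. By the momentum equation, \eqref{pt} and \eqref{en},
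\[
\Phi'=\int qa+\ve\int\rho u\otimes u:\na w-\ve\cA(u,w)-\|\QQ(\rho u)\|_2^2\ge c\|a\|_2^2-C\|u\|_{H^1}^2 .
\]
Since $E'\le-c\|u\|_{H^1}^2$, for a small fixed $\beta$ we have $E-\beta\Phi\ge E/2$ and $(E-\beta\Phi)'\le-c_0(E-\beta\Phi)$.
\end{proof}

\section{A priori estimates (II): local energy and density}\label{s4}

From now on we also assume \eqref{loc}, with $\delta\le c$. The first lemma shows that the energy never concentrates.

\begin{lemma}\label{l-loc}
We have $\displaystyle\sup_{0\le t\le T}\El(t)\le\eta\triangleq C\big(\log(1/\delta)\big)^{-1/3}$.
\end{lemma}

\begin{proof}
Let $x_0\in\R^2$ and $\ell\ge1$, and set
\[
\phi\triangleq\exp\Big(-\frac{|x-x_0|}{\ell\ve}\Big),\qquad w\triangleq\phi u,\qquad E_\phi\triangleq\int\phi^2e .
\]
Test the momentum equation with $\phi^2u$, and use $G_t+\div(Gu)+\ve q\theta=0$. This gives
\[
E_\phi'+\cA(w,w)=\int\big(\nu(u\cdot\na\phi)^2+\mu(u\cdot\na^\perp\phi)^2\big)+\int(e+\ve^{-1}q)\,u\cdot\na\phi^2 .
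\]
Here $|\na\phi|\le\phi/(\ell\ve)$ and $|e+\ve^{-1}q|\le C(\rho|u|^2+\ve^{-1}|a|)$. Also $\|u\|_4\le C\ve^{-1/2}$ by \eqref{gn} and \eqref{first}. So the right side is at most
\[
\frac{C}{\ell^2\ve^2}\|w\|_2^2+\frac C{\ell\ve}E_\phi^{1/2}\big(\ve^{-1/2}\|w\|_4+\ve^{-1}\|w\|_2\big).
\]
By \eqref{gn} and \eqref{poin},
\[
\ve^{-1/2}\|w\|_4+\ve^{-1}\|w\|_2\le C\big(\ve^{-1}E_\phi^{1/2}+\|w\|_{H^1}\big).
\]
Hence $E_\phi'+c\|w\|_{H^1}^2\le C\ve^{-2}E_\phi+C\ell^{-2}\|w\|_{H^1}^2$, with constants independent of $\ell$. We fix $\ell$ so large that the last term is absorbed. Covering the plane by discs of radius $\ve$ gives $E_\phi(0)\le C\delta$, and $\phi\ge c$ on $B(x_0,\ve)$. Therefore
\begin{equation}\label{early}
\El(t)\le C\delta\exp(C_1t/\ve^2)
\end{equation}
for a constant $C_1$ of the same kind as $C$.

On the other hand, if $\sigma(t)\ge\ve^2$, then H\"older's inequality, \eqref{gn} and \eqref{smooth} give
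\begin{equation}\label{late}
\El(t)\le C\ve^{4/3}\big(\|u\|_6^2+\|a\|_6^2\big)\le C(\ve^2Y)^{2/3}+C(\ve^2Y)^{1/3}\le C\Big(\frac{\ve^2}{\sigma(t)}\Big)^{1/3}.
\end{equation}

Put $L\triangleq(2C_1)^{-1}\log(1/\delta)\ge1$. There are three cases.
\begin{itemize}
\item If $t\le L\ve^2$, then \eqref{early} gives $\El(t)\le C\delta^{1/2}$.
\item If $t>L\ve^2$ and $L\ve^2\le1$, then \eqref{late} gives $\El(t)\le CL^{-1/3}$.
\item If $L\ve^2>1$, then $\Omega$ is covered by $CL$ discs of radius $\ve$, so $\El(t)\le E(0)\le CL\delta$.
\end{itemize}
In each case $\El(t)\le CL^{-1/3}$.
\end{proof}

We may assume that $\eta\le1$. The next lemma turns the smallness of the local energy into smallness of the flux.

\begin{lemma}\label{l-flux}
For $0\le t_1<t_2\le T$,
\[
\int_{t_1}^{t_2}\|F\|_\infty\,dt\le C\eta^{1/20}\Big(1+\frac{t_2-t_1}{\ve^2}\Big).
\]
\end{lemma}

\begin{proof}
Let $x\in\bar\Omega$ and $D\triangleq\Omega\cap B(x,\ve)$. By Lemma \ref{l-loc}, $\|q\|_{L^2(D)}^2\le C\eta$ and $|V\cap D|\le C\ve^2\eta$. Consequently
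\[
\|u\|_{L^2(D)}^2\le C\eta+|V\cap D|^{1/2}\|u\|_4^2\le C\eta^{1/2}.
\]
For $\beta\in(0,1]$, the set $\Omega\cap B(x,\beta\ve)$ contains a disc of radius $c\beta\ve$. Choose a smooth $\psi\ge0$ with compact support in that disc such that
\[
\int\psi=1,\qquad\|\psi\|_2\le C(\beta\ve)^{-1},\qquad\|\na\psi\|_2\le C(\beta\ve)^{-2}.
\]
Then
\[
\Big|\int f\psi\Big|=\Big|\int(\ve\nu\,u\cdot\na\psi+q\psi)\Big|\le C\eta^{1/4}\beta^{-2}\ve^{-1}.
\]
By Morrey's inequality, $|f(x)-\int f\psi|\le C(\beta\ve)^{1/2}\|\na f\|_4$. Choosing $\beta=\eta^{1/10}$, we obtain
\begin{equation}\label{Finf}
\|F\|_\infty=\ve^{-1}\|f\|_\infty\le C\eta^{1/20}\big(\ve^{-2}+\ve^{-1/2}\|\na f\|_4\big).
\end{equation}

It remains to integrate $\|\na f\|_4$. Let $0<s\le\ve^2$, $t\ge s$ and $I=[t,t+s]$. By \eqref{smooth},
\[
\sup_IY+\int_I\|z\|_{H^1}^2\le C/s .
\]
By \eqref{gn} and \eqref{poin}, $\|z\|_6\le C\ve^{1/3}(\ve^{-1}Y^{1/2}+\|z\|_{H^1})$, so $\int_I\|z\|_6\le C\ve^{1/3}$. Also $\int_I\|\rho z\|_2\le Cs^{1/2}$. Hence
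\[
\int_I\|\rho z\|_4\le C\Big(\int_I\|\rho z\|_2\Big)^{1/4}\Big(\int_I\|z\|_6\Big)^{3/4}\le Cs^{1/8}\ve^{1/4}.
\]
Moreover, \eqref{ell2} gives $\ve\|u\|_{W^{1,4}}\le C(Y^{1/4}+\ve^{-1/2})\le Cs^{-1/4}$ on $I$. It follows from \eqref{ell1} that
\[
\int_I\|\na f\|_4\le Cs^{1/8}\ve^{1/4}.
\]
We apply this with $t=s=2^{-k}\ve^2$, $k\ge1$, and sum over $k$. We also apply it with $s=\ve^2$ and $t=k\ve^2$, $k\ge1$. The result is
\[
\int_{t_1}^{t_2}\|\na f\|_4\,dt\le C\ve^{1/2}\Big(1+\frac{t_2-t_1}{\ve^2}\Big),
\]
which together with \eqref{Finf} proves the lemma.
\end{proof}\begin{lemma}\label{l-dens}
If $\delta$ is small enough, then $\frac14\inf\rho_0\le\rho\le\frac74\hat\rho$ in $\Omega\times[0,T]$.
\end{lemma}

\begin{proof}
Along a particle path, as long as $\rho>0$,
\[
\nu\frac{d}{dt}\log\rho=-\ve^{-2}\big(P(\rho)-P(1)\big)-F .
\]
Put $c_1\triangleq\min\{P(3/2)-P(1),\,P(1)-P(1/2)\}>0$. Suppose that $\rho(t_2)>\frac32\hat\rho$ on some path, and let $t_1$ be the last earlier time at which $\rho=\frac32\hat\rho$. By Lemma \ref{l-flux},
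\[
\nu\log\frac{\rho(t_2)}{3\hat\rho/2}\le-c_1\frac{t_2-t_1}{\ve^2}+C\eta^{1/20}\Big(1+\frac{t_2-t_1}{\ve^2}\Big).
\]
Choose $\delta$ so that $C\eta^{1/20}\le\min\{c_1,\nu\log(7/6)\}$. Then $\rho(t_2)\le\frac74\hat\rho$.

For the lower bound we may assume that $\underline\rho\triangleq\inf\rho_0>0$. Note that $\underline\rho\le1$. If $\rho(t_2)<\underline\rho/2$, let $t_1$ be the last earlier time at which $\rho=\underline\rho/2$. On $[t_1,t_2]$ we have $P(1)-P(\rho)\ge c_1$. The same computation gives $\rho(t_2)\ge\frac67\cdot\frac12\underline\rho\ge\frac14\underline\rho$.
\end{proof}

\section{Proofs of Theorems \ref{th1}--\ref{th3}}\label{s5}

\subsection{Proof of Theorem \ref{th1}}

Let $\delta$ be given by Proposition \ref{pr}, and let $(\rho,u)$ be the solution of Lemma \ref{l-local} on $[0,T^*)$. The density is continuous and $\rho_0\le\hat\rho$, so \eqref{boot} holds for small $T$. Whenever \eqref{boot} holds, Proposition \ref{pr} improves it to $\rho\le\frac74\hat\rho$. By continuity, it holds for every $T<T^*$. If $T^*$ were finite, \eqref{smooth} would show that the quantity in \eqref{cont} is finite. Hence $T^*=\infty$, and Proposition \ref{pr} gives \eqref{dens} and \eqref{unif}. \qed

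\subsection{Proof of Theorem \ref{th2}}

Here $\ve$ is fixed. Let $\mathcal L$ be the Lam\'e operator associated with $\cA$ on $H^1_n$, and set
\[
\rho_0^k\triangleq e^{\Delta_N/k}\rho_0,\qquad u_0^k\triangleq(1+\mathcal L/k)^{-1}u_0 .
\]
The function $\rho_0^k$ is smooth and positive, has mean one, and satisfies $\inf\rho_0\le\rho_0^k\le\hat\rho$. The field $u_0^k$ lies in $H^2$ and satisfies \eqref{bc}. Hence \eqref{reg0} holds. Moreover, $\rho_0^k\to\rho_0$ in $L^p$ for $p<\infty$ and $u_0^k\to u_0$ in $H^1$, so the energy densities converge in $L^1$. We take for $\delta$ half of the threshold of Theorem \ref{th1} corresponding to $M+1$. Then for large $k$ we obtain global classical solutions $(\rho^k,u^k)$ with uniform bounds.

By \eqref{first}, $u^k$ is bounded in $L^\infty(0,\infty;H^1)$. By \eqref{smooth}, \eqref{n0}, \eqref{Theta} and \eqref{rep}, on each $[\tau,T]$ with $\tau>0$ the functions $u^k$ and $f^k$ are bounded in $L^\infty(H^1)\cap H^1(L^2)$. Along a subsequence they therefore converge in $C([\tau,T];L^2)$, and $\rho^k\rightharpoonup\rho$ weakly-$*$. The limit $(\rho,u)$ solves the continuity equation, and it does so in the renormalized sense because $\rho\in L^\infty$ and $u\in L^2(H^1_n)$; see \cite{Li}.

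The density converges strongly by the argument of Lions \cite{Li}. Denote weak limits by an overline. The equations for $\rho^k\log\rho^k$ and $\rho\log\rho$, together with the strong convergence of $f^k$, give
\[
\int\big(\overline{\rho\log\rho}-\rho\log\rho\big)(t)=-\int_0^t\!\!\int\big(\overline{\rho\theta}-\rho\theta\big)=-\frac1{\ve\nu}\int_0^t\!\!\int\big(\overline{\rho q}-\rho\,\overline q\big)\le0 .
\]
The last step uses that $q$ is an increasing function of $\rho$. By strict convexity, $\rho^k\to\rho$ in $L^p(\Omega\times(0,T))$ for $p<\infty$. We can thus pass to the limit in the momentum equation and in \eqref{dens} and \eqref{unif}. \qed

\subsection{Proof of Theorem \ref{th3}}

Uniform integrability implies that $\El(0)\to0$ as $\ve\to0$. So Theorem \ref{th1} applies for small $\ve$, and the bound on $\rho^\ve-1$ follows from \eqref{pt} and \eqref{unif}. We now drop the superscript $\ve$.

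For divergence-free $w\in H^1_n$,
\begin{equation}\label{wk}
\frac{d}{dt}\int\rho u\cdot w+\cA(u,w)=\int\rho u\otimes u:\na w .
\end{equation}
By \eqref{en}, \eqref{first} and \eqref{gn}, the time derivative in \eqref{wk} is bounded in $L^2(0,\infty)$. Along a subsequence, $\PP(\rho u)$ therefore converges weakly in $L^2$, locally uniformly for $t\ge0$, to a weakly continuous function $v$. Since $\|\rho u-u\|_1\le C\ve$ and both fields are bounded in $L^2$, we have $v(0)=\PP u_0$, and $\PP u$ has the same limit. By \eqref{unif},
\[
\PP u\to v\quad\text{in }C([\tau,T];L^p)\qquad\text{for }0<\tau<T,\ p<\infty .
\]
By \eqref{Theta} and \eqref{smooth}, $\theta\to0$ in the sense of distributions. Hence $\QQ u\rightharpoonup0$ and $u\rightharpoonup v$ in $L^2(0,\infty;H^1)$.

To pass to the limit in \eqref{wk} for $t>0$, it remains to treat the term
\[
\int\QQ u\otimes\QQ u:\na w=-\int\theta\,\QQ u\cdot w .
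\]
We use the cancellation found by Lions--Masmoudi \cite{LM2}. By \eqref{rep}, $\ve\QQ u_t=\na f+\ve\QQ(B_2-B_1)$, and $\int f\,\na f\cdot w=0$. So \eqref{Theta} gives
\[
\int\theta\,\QQ u\cdot w=\ve\frac{d}{dt}\int f\,\QQ u\cdot w+\ve\int\big(\Theta\,\QQ u-f\,\QQ(B_2-B_1)\big)\cdot w .
\]
By \eqref{smooth}, the right side tends to zero in the sense of distributions on $(0,\infty)$.

Thus $v\in L^\infty(0,\infty;L^2)\cap L^2(0,\infty;H^1_n)$ satisfies \eqref{ins}, and so it is the Leray solution. By uniqueness, the whole family converges. For $t\ge1$, \eqref{poin} and \eqref{unif} give $\|u\|_2\le C(e^{-c_0t/2}+\ve)$ and $\|u\|_{H^1}\le C$. Hence the convergence of $\PP u$ in $L^p$ is uniform on $[\tau,\infty)$. \qed

\section{Proof of Theorem \ref{th4}}\label{s6}

The data satisfy $\inf\rho_0>0$, so the classical local theory gives a unique $H^3$ solution on a maximal interval $[0,T^*)$. It can be continued as long as the density stays away from zero and the quantity in \eqref{cont} is finite. This follows from the logarithmic Gronwall argument recalled after Lemma \ref{l-local}; see also \cite{HLX}. As in the proof of Theorem \ref{th1}, it suffices to recover the estimates of Sections \ref{s3} and \ref{s4} on any interval $[0,T]$, $T<T^*$, on which $\rho\le2\hat\rho$.

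Choose $\ve\in(0,1]$ so small that $\ve^2T\le1$ and $\ve\|u_0\|_2\le1$, and set
\begin{equation}\label{scal}
\rho^\ve(x,t)\triangleq\rho(x/\ve,t/\ve^2),\qquad u^\ve(x,t)\triangleq\ve^{-1}u(x/\ve,t/\ve^2).
\end{equation}
This pair solves \eqref{ns} with Mach number $\ve$ on a time interval of length at most one. Its total energy and its local energy are those of $(\rho,u)$, and $\ve^2\|u_0^\ve\|_{H^1}^2\le M+1$. We indicate what changes when the previous arguments are applied to it, dropping the superscript.

All boundary terms are absent. In particular $\tilde z=z$, the terms containing $\kappa$ and $\alpha$ disappear from $B_1$ and $B_2$, and $\omega_2=0$. Inequalities \eqref{gn}, \eqref{dc} and \eqref{ell1} hold in $\R^2$, and $S$ becomes $(1-\ve^2\Delta)^{-1}$.

The coercivity \eqref{coer} fails, but $\cA(w,w)\ge c\|\na w\|_2^2$. The energy identity gives $|V|\le C\ve^2$. Using $\|w\|_4^2\le C\|w\|_2\|\na w\|_2$ in the proof of \eqref{poin}, we get that inequality with $\|\na w\|_2$ in place of $\|w\|_{H^1}$. Hence
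\[
\|w\|_{H^1}^2\le C\cA(w,w)+C\|\sqrt\rho\,w\|_2^2 .
\]
We use this instead of \eqref{coer}. The additional term is harmless in each place where it occurs:
\begin{itemize}
\item For $w=u$ in Lemmas \ref{l-en} and \ref{l-first}, it is bounded by the energy, and the time interval has length at most one.
\item For $w=z$ in Lemma \ref{l-z}, it is at most $CY\le C\cM$.
\item For $w=\phi u$ in Lemma \ref{l-loc}, it is at most $CE_\phi\le C\ve^{-2}E_\phi$.
\end{itemize}

Since $t\le1$, the first two cases in the proof of Lemma \ref{l-loc} cover all times, so the boundedness of $\Omega$ is not needed there. Lemma \ref{l-decay} is not used, and Lemmas \ref{l-flux} and \ref{l-dens} are unchanged.

We obtain $\frac14\inf\rho_0\le\rho^\ve\le\frac74\hat\rho$ and \eqref{smooth}, with $\delta$ and $C$ independent of $\ve$, and hence of $T$. The density bounds and the quantity $t\|\na u\|_2^2$ are invariant under \eqref{scal}. In the original variables, \eqref{gron} holds for all $0<t_0<t_1\le T$ after rescaling, and together with \eqref{smooth} it bounds the quantity in \eqref{cont} on $[\tau,T]$, uniformly as $T\uparrow T^*$ if $T^*$ is finite. (For this last step one may fix $\ve$ with $\ve^2T^*\le1$.) Therefore $T^*=\infty$, and the stated estimates hold for all time. \qed

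\end{document}
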